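\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{procedure}[theorem]{Procedure}

\newcommand{\vn}{\mathrm{v}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ht}{\widetilde{H}}

\begin{document}

\title[The relative v-number and the colorful Helly theorem]
{The relative v-number and the colorful Helly theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a relative v-number for a pair of squarefree monomial ideals and
bound it by the regularity when the larger ideal comes from a matroid. It
follows that the strong form of the Kalai--Meshulam colorful Helly theorem,
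which was known for $d$-collapsible complexes, holds for all $d$-Leray
complexes. The version with one exceptional color also holds for these
complexes, but the versions with more exceptional colors can fail.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Fix a field $K$ and a set of variables $V=\{t_1,\ldots,t_s\}$, and give
$S=K[V]$ its standard grading. Let $\Delta$ be a simplicial complex on $V$.
The minimal non-faces of $\Delta$ form a clutter, whose edge ideal is the
Stanley--Reisner ideal $I_\Delta$. The stable sets of this clutter are the
faces of $\Delta$, and its vertex covers are the complements of the faces.
The \textit{neighbor set} of a face $A$ is
$$
N_\Delta(A):=\{t_i\in V\mid A\cup\{t_i\}\notin\Delta\}.
$$

The v-\textit{number} $\vn(I)$ of a graded ideal $I$, which goes back to
\cite{cooper}, is the least degree of a form $f$ for which $(I\colon f)$ is
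an associated prime of $I$. Jaramillo and Villarreal computed it for edge
ideals by reading colon ideals as neighbor sets
\cite[Lemma~3.4(b), Theorem~3.5]{JV}. In our notation their formula is
\begin{equation}\label{JV-formula}
\vn(I_\Delta)=\min\{|A|\colon A\in\Delta\mbox{ and }
V\setminus N_\Delta(A)\in\Delta\}.
\end{equation}
So $\vn(I_\Delta)$ is the least size of a \textit{free face}, that is, of a
face that lies in only one facet. They also proved
$\vn(I_\Delta)\leq\reg(S/I_\Delta)$ for vertex decomposable complexes, and
in particular for matroids \cite[Theorem~3.13, Corollary~3.14]{JV}. We solve
a problem in Helly theory and state the answer in their terms.

The complex $\Delta$ is $d$-\textit{collapsible} if one can erase it by
repeatedly choosing a free face with at most $d$ vertices and deleting all
faces that contain it. It is $d$-\textit{Leray} if its induced subcomplexes
have no homology in degrees $d$ and higher, which means that
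$\reg(S/I_\Delta)\leq d$. Wegner showed that nerves of convex sets in
$\mathbb{R}^d$ are $d$-collapsible and that $d$-collapsible complexes are
$d$-Leray \cite{Wegner}.

Let $M$ be a matroid on $V$ with rank function $\rho$ and closure operator
$\cl$. We identify $M$ with its complex of independent sets. Kalai and
Meshulam \cite{KM05} extended the colorful Helly theorem of Lov\'asz (see
\cite{Barany}) in two ways. Assume that $M\subset\Delta$.
\begin{itemize}
\item \textit{Weak form}. If $\Delta$ is $d$-Leray, then some face $\tau$
satisfies $\rho(V\setminus\tau)\leq d$.
\item \textit{Strong form}. If $\Delta$ is $d$-collapsible, then some face
$\tau$ satisfies both $\rho(V\setminus\tau)\leq d$ and $\rho(\tau)=\rho(V)$.
\end{itemize}
For $d+1$ color classes, the weak form says that one class is a face. The
strong form says that one class, together with a suitable vertex from each
of the other classes, is a face.

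This leaves the problem of whether the strong form holds for $d$-Leray
complexes. The gap between the two statements is pointed out in Tancer's
survey \cite[Section~6.2]{Tancer-survey}. The weak form has since been
refined by Holmsen \cite{Holmsen}, Kalai and Meshulam \cite{KM21}, Kim and
Lew \cite{KL}, and Rao \cite{Rao}; see also \cite{PP}. As far as we know,
none of these refinements yields a face of full rank. One cannot simply
enlarge the face given by the weak form (Example~\ref{example-enlarge}).

The proof of the strong form uses free faces with at most $d$ vertices. By
Eq.~(\ref{JV-formula}), such a face exists only if $\vn(I_\Delta)\leq d$,
and this inequality can fail for $d$-Leray complexes
\cite{Wegner,MT,JV,Civan}. To state our result, we let the two occurrences of
$\Delta$ in the second condition of Eq.~(\ref{JV-formula}) be different
complexes. For squarefree monomial ideals $I\subset J\subsetneq S$, define
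the \textit{relative} v-\textit{number} by
$$
\vn(I,J):=\min\{\deg(f)\mid f\notin J\mbox{ is a form and }
\mathfrak{p}f\subset J\mbox{ for some }\mathfrak{p}\in{\rm Ass}(I)\}.
$$
If $\Gamma\subset\Delta$, then $\vn(I_\Delta,I_\Gamma)$ is the least size of
a face $A$ of $\Gamma$ with $V\setminus N_\Gamma(A)\in\Delta$
(Proposition~\ref{formula}). When $\Gamma$ is a matroid, the bound by the
regularity holds for every $\Delta$.

\smallskip
\noindent\textbf{Theorem~\ref{main}.}\textit{ If $M\subset\Delta$, then
there are a set $F\subset V$ and a basis $A$ of $F$ such that
$A\cup(V\setminus F)\in\Delta$ and
$\Ht_{|A|-1}(\lk_\Delta(V\setminus F))\neq 0$. In particular,
$$\vn(I_\Delta,I_M)\leq\reg(S/I_\Delta).$$}

For $\Delta=M$ this is \cite[Corollary~3.14]{JV}. The matroid cannot be
replaced by a vertex decomposable complex (Example~\ref{example-vd}), so the
induction on shedding vertices used in \cite{JV} does not carry over. Our
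proof follows the plan of \cite{KM05}, where a homological Hall theorem is
applied to the join of $M$ with the Alexander dual of $\Delta$. The new step
is to replace the Alexander dual by the dual of the matroid $M|F$ on those
sets $F$ where the first complex contains the second.

As a consequence, the problem above has a positive answer.

\smallskip
\noindent\textbf{Theorem~\ref{strong}.}\textit{ If $\Delta$ is $d$-Leray and
$M\subset\Delta$, then there is an independent set $A$ with $|A|\leq d$ such
that $\tau=A\cup(V\setminus\cl(A))$ is a face of $\Delta$. This face
satisfies $\rho(\tau)=\rho(V)$ and $\rho(V\setminus\tau)\leq d$.}
\smallskip

The strong form therefore holds for good covers in $\mathbb{R}^d$
(Corollary~\ref{good-covers}), whose nerves need not be $d$-collapsible
\cite{Tancer-Wegner}. We also strengthen a theorem of Holmsen
(Corollary~\ref{near-Leray}) and weaken the hypothesis of the rainbow
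matching theorem of Holmsen and Lee (Corollary~\ref{matchings}).

Kim and Lew \cite{KL} combined the strong form with the very colorful
theorem of Arocha, B\'ar\'any, Bracho, Fabila and Montejano \cite{Arocha}
and with a theorem of Montejano and Karasev \cite{MK}. Let $d,m,k$ be
positive integers with
\begin{equation}\label{range}
m\leq k\leq\min\{d+m,\rho(V)\}\quad\mbox{and}\quad |V|\geq d+m,
\end{equation}
and consider the following condition, which allows $m-1$ exceptional colors.
\begin{itemize}
\item[$(\mathrm{H}_{m,k})$] Whenever $A\subset U\subset V$ with $|A|=d$,
$|U|=d+m$ and $\rho(U)\geq k$, there is $v\in U\setminus A$ such that
$A\cup\{v\}\in\Delta$.
\end{itemize}
For $d$-collapsible complexes, Kim and Lew show that this condition yields a
face $\tau$ with
\begin{equation}\label{conclusion}
\rho(\tau)\geq\rho(V)-m+1\quad\mbox{and}\quad\rho(V\setminus\tau)\leq k-1.
\end{equation}
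Their partial extension to $d$-Leray complexes concerns the second
inequality. We obtain both inequalities for $m\leq 2$.

\smallskip
\noindent\textbf{Theorem~\ref{exceptions}.}\textit{ Let $\Delta$ be
$d$-Leray and assume {\rm(\ref{range})} with $m\in\{1,2\}$. If
$(\mathrm{H}_{m,k})$ holds, then some face $\tau$ of $\Delta$ satisfies
{\rm(\ref{conclusion})}.}
\smallskip

The restriction on $m$ is needed. For $m=3$ the first inequality of
(\ref{conclusion}) can fail (Example~\ref{example-rp2}). Our last result
shows that the second one can fail as well, with $d=2$ and $m=n-2$.

\smallskip
\noindent\textbf{Theorem~\ref{counterexample}.}\textit{ Let $q\geq 17$ be a
prime power and set $n=q^2+q+1$. There is a complex, $2$-Leray over every
field, with $n$ color classes of size $2$, such that no class is a face and
any two vertices of different colors form a triangle with each vertex of
some third class.}
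\smallskip

We do not determine the least $m$ for which the second inequality of
(\ref{conclusion}) fails. Standard facts and notation can be found in
\cite{monalg} (edge ideals and Stanley--Reisner rings) and in \cite{Oxley}
(matroids).

\section{Preliminaries}\label{prelim-section}

This section collects the known tools that our proofs rely on. The notation
of Section~\ref{intro-section} remains in force.

All our complexes contain the empty set, but a singleton need not be a face.
Homology is reduced and has coefficients in $K$, so
$\Ht_{-1}(\{\emptyset\})=K$. The subcomplex induced on $F\subset V$ is
denoted by $\Delta[F]$. The \textit{link} of a face $\alpha$ is the complex
$\lk_\Delta(\alpha)=\{\beta\subset V\setminus\alpha\mid
\alpha\cup\beta\in\Delta\}$ on the set $V\setminus\alpha$.

\begin{proposition}{\rm(Hochster's formula and
\cite[Proposition~3.1]{KM06})}\label{Leray-links}
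The following conditions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\reg(S/I_\Delta)\leq d$.
\item[\rm(b)] $\Ht_i(\Delta[F])=0$ for all $F\subset V$ and all $i\geq d$.
\item[\rm(c)] $\Ht_i(\lk_\Delta(\alpha))=0$ for all $\alpha\in\Delta$ and
all $i\geq d$.
\end{enumerate}
\end{proposition}

By (b), a minimal non-face of a $d$-Leray complex has at most $d+1$
elements.

If $V\notin\Delta$, the \textit{Alexander dual} of $\Delta$ is
$\Delta^\vee=\{T\subset V\mid V\setminus T\notin\Delta\}$.

\begin{theorem}{\rm(Alexander duality \cite{BT})}\label{duality}
If $V\notin\Delta$, then $\dim_K\Ht_j(\Delta^\vee)=\dim_K\Ht_{|V|-j-3}(\Delta)$
for all $j$.
\end{theorem}

For complexes $X$ and $Y$ on disjoint sets, the homology of the join is
given by the K\"unneth formula
\begin{equation}\label{Kunneth}
\Ht_n(X*Y)\simeq\bigoplus_{i+j=n-1}\Ht_i(X)\otimes_K\Ht_j(Y).
\end{equation}

\begin{proposition}{\rm\cite{Bjorner,Oxley}}\label{matroid-facts}
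Let $M$ be a matroid on $V$ with rank function $\rho$.
\begin{enumerate}
\item[\rm(a)] $\Ht_i(M)=0$ for all $i\neq\rho(V)-1$.
\item[\rm(b)] The induced subcomplexes and the links of $M$ are matroids.
\item[\rm(c)] The dual of $M$ has rank function
$T\mapsto|T|-\rho(V)+\rho(V\setminus T)$.
\item[\rm(d)] For an integer $e\geq 0$, the sets $U$ with
$|U|-\rho(U)\leq e$ form a matroid, the elongation of $M$ by $e$. Its rank
function is $U\mapsto\min\{|U|,\rho(U)+e\}$.
\end{enumerate}
\end{proposition}

The next lemma is the form of Sperner's lemma behind the topological Hall
theorems of Aharoni--Haxell \cite{AH} and Meshulam \cite{Meshulam}. We
include the proof because our complexes $Z_F$ will not be induced
subcomplexes.

\begin{lemma}\label{Sperner}
Let $Z$ be a simplicial complex whose vertices are colored by the elements
of $V$. For each nonempty $F\subset V$ let $Z_F$ be a subcomplex of $Z$
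whose vertices have colors in $F$. Assume that $Z_F\subset Z_{F'}$ for
$F\subset F'$ and that $\Ht_{|F|-2}(Z_F)=0$ for all $F$. Then some face of
$Z$ contains vertices of all colors.
\end{lemma}

\begin{proof}
We build a map $\varphi$ from the augmented chain complex of the simplex on
$V$ to that of $Z$, such that $\varphi([F])$ is a chain of $Z_F$. Set
$\varphi([\emptyset])=[\emptyset]$. If $\varphi$ is defined on the proper
subsets of $F$, then $\varphi(\partial[F])$ is a cycle of $Z_F$ of degree
$|F|-2$. It bounds in $Z_F$, and we let $\varphi([F])$ be a chain that it
bounds.

The coloring induces a chain map $c$ from $Z$ to the simplex on $V$. The
chain $c\varphi([F])$ has degree $|F|-1$ and is supported on $F$, so it is
equal to $\lambda_F[F]$ for some $\lambda_F\in K$. Since $c\varphi$ commutes
with $\partial$ and $\lambda_\emptyset=1$, induction on $|F|$ gives
$\lambda_F=1$. Hence $c\varphi([V])\neq 0$, and some face occurring in
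$\varphi([V])$ has all the colors.
\end{proof}

A \textit{good cover} is a finite family of open sets whose nonempty
intersections are contractible. The nerve of a good cover in $\mathbb{R}^d$
is $d$-Leray, by the nerve theorem \cite[Section~5]{Tancer-survey}. We will
also use the following result, in which $K=\mathbb{Z}/2$.

\begin{theorem}{\rm\cite{HL}}\label{HL-theorem}
Let $G$ be a graph, let $n\geq 2$, and let $X$ be the complex of all sets of
edges of $G$ that contain no matching of size $n$. Set $d=3n-3$, or $d=2n-2$
if $G$ is bipartite. Then $\Ht_i(X)=0$ for $i\geq d$, and
$\Ht_i(\lk_X(\alpha))=0$ for $i\geq d-1$ and all nonempty faces $\alpha$.
\end{theorem}

\section{The relative v-number of a squarefree monomial ideal}
\label{v-number-section}

Here we describe the relative v-number by neighbor sets and then compare it
with the regularity. For $A\subset V$ we write $t_A$ for the product of the
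variables in $A$. The first result adapts \cite[Theorem~3.5]{JV} to a pair
of ideals.

\begin{proposition}\label{formula}
If $\Gamma\subset\Delta$ are simplicial complexes on $V$, then
$$
\vn(I_\Delta,I_\Gamma)=\min\{|A|\colon A\in\Gamma\mbox{ and }
V\setminus N_\Gamma(A)\in\Delta\}.
$$
In particular, $\vn(I_\Delta,I_\Delta)=\vn(I_\Delta)$.
\end{proposition}

\begin{proof}
The associated primes of $I_\Delta$ are the ideals
$\mathfrak{p}=(V\setminus\tau)$, with $\tau$ a facet of $\Delta$. Both
$I_\Gamma$ and $(I_\Gamma\colon\mathfrak{p})$ are squarefree monomial
ideals. So the minimum that defines $\vn(I_\Delta,I_\Gamma)$ may be taken
over the monomials $t_A$ with $A\in\Gamma$. For such an $A$, one has
$t_it_A\in I_\Gamma$ exactly when $t_i\in N_\Gamma(A)$. Thus
$\mathfrak{p}t_A\subset I_\Gamma$ if and only if
$V\setminus N_\Gamma(A)\subset\tau$. The last assertion follows from
Eq.~(\ref{JV-formula}).
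\end{proof}

If $A$ is independent in $M$, then $N_M(A)=\cl(A)\setminus A$. Therefore
\begin{equation}\label{matroid-neighbors}
V\setminus N_M(A)=A\cup(V\setminus\cl(A)).
\end{equation}

Fix an integer $e\geq 0$. For $F\subset V$ consider the simplicial complex
$$
E_F:=\{T\subset F\mid\rho(F\setminus T)\geq\rho(F)-e\}.
$$
For $e=0$ this is the dual of the matroid $M[F]$.

\begin{lemma}\label{carriers}
The following hold.
\begin{enumerate}
\item[\rm(a)] If $F\subset F'$, then $E_F\subset E_{F'}$.
\item[\rm(b)] If $F\neq\emptyset$, then $\Ht_j(E_F)=0$ for all
$j\leq|F|-\rho(F)+e-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $T\subset F\subset F'$. Submodularity, applied to $F$ and
$F'\setminus T$, gives
$$\rho(F')-\rho(F'\setminus T)\leq\rho(F)-\rho(F\setminus T).$$

(b): By Proposition~\ref{matroid-facts}(c), $E_F$ is the elongation by $e$
of the dual of $M[F]$. So it is a matroid of rank
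$\min\{|F|,|F|-\rho(F)+e\}$. If this rank is $|F|$, then $E_F$ is a nonempty
simplex and has no homology. Otherwise the claim follows from
Proposition~\ref{matroid-facts}(a).
\end{proof}

Our positive results are all deduced from the next theorem. It puts no
homological hypothesis on $\Delta$.

\begin{theorem}\label{general}
Let $\Gamma\subset\Delta$ be simplicial complexes on $V$, let $M$ be a
matroid on $V$, and let $e\geq 0$. Assume that
\begin{equation}\label{connectivity}
\Ht_i(\Gamma[F])=0\quad\mbox{for all }F\subset V\mbox{ and all }
i<\rho(F)-1-e.
\end{equation}
Then there are sets $T\subset F\subset V$ and an integer $i$ such that
\begin{enumerate}
\item[\rm(a)] $V\setminus T\in\Delta$ and
$\rho(F\setminus T)\geq\rho(F)-e$;
\item[\rm(b)] $\Ht_i(\Gamma[F])\neq 0$ and
$\Ht_i(\lk_\Delta(V\setminus F))\neq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $V\in\Delta$, take $T=F=\emptyset$ and $i=-1$. From now on assume
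$V\notin\Delta$.

Call a set $F\subset V$ \textit{anchored} if $E_F\not\subset\Delta^\vee$.
This says exactly that (a) holds for some $T\subset F$. By
Lemma~\ref{carriers}(a), a superset of an anchored set is anchored. Define
$$
Y_F:=\begin{cases}
\Delta^\vee[F]&\mbox{if $F$ is anchored},\\
E_F&\mbox{otherwise}.
\end{cases}
$$
In both cases $Y_F\subset\Delta^\vee[F]$. We claim that $Y_F\subset Y_{F'}$
for $F\subset F'$. If $F'$ is anchored, then
$Y_F\subset\Delta^\vee[F]\subset\Delta^\vee[F']=Y_{F'}$. If $F'$ is not
anchored, then neither is $F$, and the claim is Lemma~\ref{carriers}(a).

Put $\Gamma$ and $\Delta^\vee$ on two disjoint copies of $V$, and color both
copies of $t_i$ with the color $t_i$. Set
$$
Z:=\Gamma*\Delta^\vee\quad\mbox{and}\quad Z_F:=\Gamma[F]*Y_F.
$$
A face of $Z$ with all the colors would consist of sets $A\in\Gamma$ and
$T\in\Delta^\vee$ with $A\cup T=V$. Then the non-face $V\setminus T$ of
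$\Delta$ would lie in the face $A$, which is absurd. So by
Lemma~\ref{Sperner} there is a nonempty set $F$ with
$\Ht_{|F|-2}(Z_F)\neq 0$. By Eq.~(\ref{Kunneth}) there are $i,j$ such that
$$
i+j=|F|-3,\qquad\Ht_i(\Gamma[F])\neq 0,\qquad\Ht_j(Y_F)\neq 0.
$$
Hypothesis (\ref{connectivity}) gives $i\geq\rho(F)-1-e$, that is,
$j\leq|F|-\rho(F)+e-2$. By Lemma~\ref{carriers}(b), $Y_F\neq E_F$. Hence $F$
is anchored, which proves (a).

In particular $V\setminus F$ is a face of $\Delta$, and
$$
Y_F=\Delta^\vee[F]=\{T\subset F\mid F\setminus T\notin
\lk_\Delta(V\setminus F)\}
$$
is the Alexander dual of $\lk_\Delta(V\setminus F)$ on the set $F$. Since
$|F|-j-3=i$, Theorem~\ref{duality} gives
$\Ht_i(\lk_\Delta(V\setminus F))\neq 0$. This proves (b).
\end{proof}

\begin{theorem}\label{main}
If $M\subset\Delta$, then there are a set $F\subset V$ and a basis $A$ of
$F$ such that $A\cup(V\setminus F)\in\Delta$ and
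$\Ht_{|A|-1}(\lk_\Delta(V\setminus F))\neq 0$. In particular,
$$\vn(I_\Delta,I_M)\leq\reg(S/I_\Delta).$$
\end{theorem}

\begin{proof}
By Proposition~\ref{matroid-facts}, the complex $M[F]$ can have homology
only in degree $\rho(F)-1$. So Theorem~\ref{general} applies with
$\Gamma=M$ and $e=0$, and the integer it provides is $i=\rho(F)-1$. As
$\rho(F\setminus T)=\rho(F)$, we can choose a basis $A$ of $F$ inside
$F\setminus T$. Then $A\cup(V\setminus F)$ is contained in the face
$V\setminus T$, and $i=|A|-1$. This proves the first assertion.

Since $F\subset\cl(A)$, Eq.~(\ref{matroid-neighbors}) shows that
$V\setminus N_M(A)\in\Delta$. Hence $\vn(I_\Delta,I_M)\leq|A|$ by
Proposition~\ref{formula}, and $|A|\leq\reg(S/I_\Delta)$ by
Proposition~\ref{Leray-links}(c).
\end{proof}

\section{Colorful Helly theorems for Leray complexes}\label{Helly-section}

We begin with the strong form of the theorem of Kalai and Meshulam.

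\begin{theorem}\label{strong}
If $\Delta$ is $d$-Leray and $M\subset\Delta$, then there is an independent
set $A$ with $|A|\leq d$ such that $\tau=A\cup(V\setminus\cl(A))$ is a face
of $\Delta$. This face satisfies $\rho(\tau)=\rho(V)$ and
$\rho(V\setminus\tau)\leq d$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, $\vn(I_\Delta,I_M)\leq d$. The set $A$ is then given
by Proposition~\ref{formula} and Eq.~(\ref{matroid-neighbors}). The closure
of $\tau$ contains both $\cl(A)$ and $V\setminus\cl(A)$, so
$\rho(\tau)=\rho(V)$. Finally, $V\setminus\tau\subset\cl(A)$.
\end{proof}

Given a partition of $V$ into nonempty color classes, the sets that meet
each class at most once form the \textit{partition matroid}. The closure of
an independent set $A$ is the union of the classes that meet $A$. So
$A\cup(V\setminus\cl(A))$ meets every class and contains all but at most
$|A|$ of them.

\begin{corollary}\label{good-covers}
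Let a good cover in $\mathbb{R}^d$ be partitioned into nonempty families
$\mathcal{F}_1,\ldots,\mathcal{F}_{d+1}$. Assume that any $d+1$ sets, one
from each family, have a common point. Then, for some $i$, there is a point
that lies in all members of $\mathcal{F}_i$ and in some member of each of
the other families.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{strong} to the nerve and the partition matroid.
\end{proof}

Under the hypotheses of the next result, Holmsen \cite{Holmsen} found a face
$\tau$ with $\rho(V\setminus\tau)\leq d-1$. We add that $\tau$ can be chosen
of full rank.

\begin{corollary}\label{near-Leray}
Assume that $\Ht_i(\Delta)=0$ for $i\geq d$, and that
$\Ht_i(\lk_\Delta(\alpha))=0$ for $i\geq d-1$ and all nonempty faces
$\alpha$. If $M\subset\Delta$ and $\rho(V)\geq d+1$, then there is an
independent set $A$ with $|A|\leq d-1$ and
$A\cup(V\setminus\cl(A))\in\Delta$.
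\end{corollary}

\begin{proof}
Take $F$ and $A$ from Theorem~\ref{main}. If $F=V$, then
$\Ht_{\rho(V)-1}(\Delta)\neq 0$, contrary to the hypotheses. So
$V\setminus F$ is a nonempty face, and therefore $|A|-1<d-1$.
\end{proof}

A matching is \textit{rainbow} for the edge sets $E_1,\ldots,E_r$ if its
edges can be taken from sets with distinct indices. Holmsen and Lee
\cite{HL} proved the next statement under the stronger assumption that each
union $E_i\cup E_j$ with $i\neq j$ contains a matching of size $n$.

\begin{corollary}\label{matchings}
Let $n\geq 2$ and let $E_1,\ldots,E_r$ be nonempty sets of edges of a graph,
where $r=3n-2$, or $r=2n-1$ if the graph is bipartite. Assume that for all
$i\neq j$ and all choices of edges $e_l\in E_l$, $l\neq i,j$, the set
$E_i\cup E_j\cup\{e_l\mid l\neq i,j\}$ contains a matching of size $n$. Then
there is a rainbow matching of size $n$.
\end{corollary}

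\begin{proof}
Let $X$ and $d=r-1$ be as in Theorem~\ref{HL-theorem}, for the graph with
edge set $\bigcup_lE_l$. Let $V$ be the disjoint union of the $E_l$, let
$\pi$ be its projection to this edge set, and put
$\Delta=\{\alpha\subset V\mid\pi(\alpha)\in X\}$.

Take $\alpha\in\Delta$. If $\alpha\neq\pi^{-1}(\pi(\alpha))$, then
$\lk_\Delta(\alpha)$ is a cone. Otherwise $\lk_\Delta(\alpha)$ arises from
$\lk_X(\pi(\alpha))$ by adding twins of vertices. The link of an added twin
is a cone, so the homology does not change. Hence $\Delta$ satisfies the
homological hypotheses of Corollary~\ref{near-Leray}.

If there is no rainbow matching of size $n$, then $\Delta$ contains the
partition matroid, whose rank is $d+1$. By Corollary~\ref{near-Leray}, some
face contains two of the classes and meets all the others. This contradicts
the assumption.
\end{proof}

We now turn to condition $(\mathrm{H}_{m,k})$.

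\begin{lemma}\label{one-exception}
Let $\Delta$ be $d$-Leray, let $m\in\{1,2\}$, and let $\rho(V)\geq d+m$. If
$(\mathrm{H}_{m,d+m})$ holds, then $\Gamma=\Delta\cap M$ satisfies
{\rm(\ref{connectivity})} with $e=m-1$.
\end{lemma}

\begin{proof}
An independent set with at most $d+m$ elements extends to one with exactly
$d+m$ elements. So the hypothesis shows that independent sets with at most
$d$ elements are faces. Hence every independent minimal non-face of $\Delta$
has exactly $d+1$ elements. If $m=1$ there are none, so $\Gamma=M$ and
Proposition~\ref{matroid-facts} applies.

Let $m=2$. We claim that no independent set contains two minimal non-faces.
Suppose otherwise, and let $W$ be an independent set of least size that
contains two. Then $W$ is the union of any two minimal non-faces that it
contains. If $|W|=d+2$, two of them meet in a set $A$ of size $d$, and the
pair $A\subset W$ violates $(\mathrm{H}_{2,d+2})$. Thus $|W|\geq d+3$. The
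facets of the Alexander dual of $\Delta[W]$ on $W$ are the complements in
$W$ of these minimal non-faces. There are at least two of them, and they are
nonempty and pairwise disjoint. So this dual is disconnected, and
Theorem~\ref{duality} gives $\Ht_{|W|-3}(\Delta[W])\neq 0$. This is
impossible because $\Delta$ is $d$-Leray, and the claim is proved.

Fix $F\subset V$. By the claim, each face of $M[F]$ outside $\Gamma[F]$
contains exactly one minimal non-face $B$ of $\Delta$. The relative chain
complex splits accordingly, and
$$
H_i(M[F],\Gamma[F])\simeq\bigoplus_B\Ht_{i-|B|}(\lk_{M[F]}(B)),
$$
where $B$ runs over the independent minimal non-faces contained in $F$. The
link of $B$ is a matroid of rank $\rho(F)-|B|$, so this group vanishes for
$i\neq\rho(F)-1$. The exact sequence
$$
H_{i+1}(M[F],\Gamma[F])\longrightarrow\Ht_i(\Gamma[F])\longrightarrow
\Ht_i(M[F])
$$
now gives $\Ht_i(\Gamma[F])=0$ for $i<\rho(F)-2$.
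\end{proof}

\begin{theorem}\label{exceptions}
Let $\Delta$ be $d$-Leray and assume {\rm(\ref{range})} with $m\in\{1,2\}$.
If $(\mathrm{H}_{m,k})$ holds, then some face $\tau$ of $\Delta$ satisfies
{\rm(\ref{conclusion})}.
\end{theorem}

\begin{proof}
Let $M'$ be the elongation of $M$ by $h=d+m-k$, and let $\rho'$ be its rank
function. By (\ref{range}), $\rho'(V)\geq d+m$. A set of size $d+m$ is
independent in $M'$ exactly when its rank in $M$ is at least $k$. So
$\Delta$ and $M'$ satisfy $(\mathrm{H}_{m,d+m})$.

By Lemma~\ref{one-exception}, Theorem~\ref{general} applies to $M'$ with
$\Gamma=\Delta\cap M'$ and $e=m-1$. Let $T$, $F$, $i$ be as in that theorem,
and set $\tau=V\setminus T\in\Delta$. We have $i\geq\rho'(F)-m$ by
(\ref{connectivity}), and $i\leq d-1$ by Proposition~\ref{Leray-links}(c).
Therefore
$$
\rho'(F)\leq d+m-1\quad\mbox{and}\quad
\rho'(F\setminus T)\geq\rho'(F)-m+1.
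$$

Case (I): $\rho'(F)=|F|$. Then $|T|\leq m-1\leq k-1$, and both inequalities
of (\ref{conclusion}) follow.

Case (II): $\rho'(F)=\rho(F)+h$. Then $\rho(T)\leq\rho(F)\leq k-1$. Moreover
$$
\rho(F\setminus T)\geq\rho'(F\setminus T)-h\geq\rho(F)-m+1.
$$
Lemma~\ref{carriers}(a), applied to $M$ and $F\subset V$, gives
$\rho(\tau)\geq\rho(V)-m+1$.
\end{proof}

The complex in the next theorem and its partition matroid satisfy
$(\mathrm{H}_{n-2,n})$ with $d=2$. Since no class is a face, every face
$\tau$ has $\rho(V\setminus\tau)=n$. So the second inequality of
(\ref{conclusion}) fails.

\begin{theorem}\label{counterexample}
Let $q\geq 17$ be a prime power and set $n=q^2+q+1$. There is a complex,
$2$-Leray over every field, with $n$ color classes of size $2$, such that no
class is a face and any two vertices of different colors form a triangle
with each vertex of some third class.
\end{theorem}

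\begin{proof}
By Singer's theorem \cite{Singer} there is a set
$D=\{\delta_1,\ldots,\delta_{q+1}\}\subset\mathbb{Z}/n$ such that each
nonzero residue is equal to $\delta_i-\delta_j$ for exactly one pair
$(i,j)$. The translates of $D$ are the lines of a projective plane. We say
that the point $y+\delta_i$ has \textit{position} $i$ on the line $y+D$. A
point has different positions on different lines. The color classes will be
the pairs $\{x^+,x^-\}$, $x\in\mathbb{Z}/n$. Call an edge $A$ of a complex
\textit{split} if $A\cup\{x^+\}$ and $A\cup\{x^-\}$ are triangles of the
complex for some $x$.

Step 1: The complex of a line. For a line $L$, let $\Delta_L$ be the complex
on $\{x^\pm\mid x\in L\}$ whose minimal non-faces are the pairs
$\{x^+,x^-\}$ and the triples $\{x^+,y^-,z^+\}$ in which $x,y,z$ have
increasing positions. The sign patterns without such pairs and triples are
those taken by concave quadratic polynomials. So $\Delta_L$ is the nerve of
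the open half-planes
$$
\{(u,v)\in\mathbb{R}^2\mid\pm(-i^2+ui+v)>0\},\qquad 1\leq i\leq q+1,
$$
and it is $2$-Leray over every field.

Any two vertices of $\Delta_L$ of different colors form an edge. Name the
points of $L$ by their positions, and let $i<j$. The edge $\{i^-,j^-\}$ is
split by any other point. The edge $\{i^+,j^+\}$ is split by any point
outside $[i,j]$, the edge $\{i^+,j^-\}$ by any other point before $j$, and
the edge $\{i^-,j^+\}$ by any other point after $i$. So all edges are split,
except for
$$
\{1^+,2^-\},\qquad\{q^-,(q+1)^+\},\qquad\{1^+,(q+1)^+\}.
$$
Let $A_1,A_2,A_3$ be these three edges for the line $L=D$.

Step 2: Splitting the remaining edges. For $h=1,2,3$ in turn we choose a
point $x=x_h\notin D$. Let $a,b$ be the two points underlying $A_h$. Let
$L'$ be the line through $a$ and $x$, and let $L''$ be the line through $b$
and $x$. The \textit{flags of type} $h$ are
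$$
(a,D),\quad(b,D),\quad(a,L'),\quad(x,L'),\quad(b,L''),\quad(x,L''),
$$
and each flag has a position. We require that the position $w$ of $(x,L')$
differ from the positions of the other five flags and from those of all
flags of smaller type.

Such an $x$ exists. The positions of $(a,L')$ and $(x,L'')$ always differ
from $w$. The flags $(a,D)$, $(b,D)$ and the flags of smaller type forbid at
most $14$ values of $w$. Each value of $w$ arises from at most $q$ points
$x$, one on each line through $a$ other than $D$. Finally, suppose that
$(b,L'')$ has position $w$. If $u$ and $v$ are the positions of $(a,L')$ and
$(x,L'')$, then
$$
x=a-\delta_u+\delta_w=b-\delta_w+\delta_v,\quad\mbox{so}\quad
\delta_u+\delta_v=a-b+2\delta_w.
$$
Since the nonzero differences in $D$ are distinct, a sum
$\delta_u+\delta_v$ determines the pair $(u,v)$ up to order. So this
excludes at most $2(q+1)$ further points. Altogether at most $16q+2<q^2$ of
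the $q^2$ points outside $D$ are excluded.

Let $\Delta$ be the union of all the $\Delta_L$, together with all
translates of the triangles $A_h\cup\{x_h^+\}$ and $A_h\cup\{x_h^-\}$. We
call these the \textit{new triangles of type} $h$. The three edges of a new
triangle belong to the complexes of three different lines. No class is a
face of $\Delta$, and any two vertices of different colors form a split
edge.

Step 3: $\Delta$ is $2$-Leray. Let $W$ be a set of vertices. Every face of
positive dimension is either a new triangle or a face of exactly one
$\Delta_L$. So an $i$-cycle of $\Delta[W]$ with $i\geq 2$ can be written as
$$
z=\sum_Lz_L+\sum_Rc_R[R],
$$
where $z_L$ is a chain of $\Delta_L[W]$, $R$ runs over the new triangles,
and all $c_R$ are zero if $i\geq 3$. We claim that they are zero for $i=2$
as well.

Let $\partial_L[R]$ be the part of $\partial[R]$ that lies in $\Delta_L$; it
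is zero or a single oriented edge. From $\partial z=0$ we get
$\partial z_L+\sum_Rc_R\,\partial_L[R]=0$, and hence
\begin{equation}\label{line-relation}
\sum_Rc_R\,\partial\partial_L[R]=0\quad\mbox{for every line }L.
\end{equation}
Suppose that some $c_R$ is nonzero, and take such an $R$ of the largest
possible type $h$. It is the translate by some $y$ of
$A_h\cup\{x_h^\epsilon\}$, for a sign $\epsilon$. With $L'$ and $w$ as in
Step 2, put $L=y+L'$. The vertex $(y+x_h)^\epsilon$ occurs in
$\partial\partial_L[R]$, and its point has position $w$ on $L$. By the
choice of $w$, this vertex does not occur in $\partial\partial_L[R']$ for
any other new triangle $R'$ of type at most $h$. Then
Eq.~(\ref{line-relation}) gives $c_R=0$, a contradiction.

Thus $z=\sum_Lz_L$, and each $z_L$ is a cycle of $\Delta_L[W]$. By Step 1
these cycles bound, so $\Ht_i(\Delta[W])=0$.
\end{proof}

\section{Examples}

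\begin{example}\label{example-enlarge}
Let $I_\Delta=(t_1t_2t_3,\,t_1t_2t_4,\,t_3t_4)\subset K[t_1,\ldots,t_5]$,
and let $M$ be the partition matroid with classes $\{t_1,t_2\}$,
$\{t_3,t_4\}$, $\{t_5\}$. Then $M\subset\Delta$, and $\Delta$ is a cone over
a graph with cycles, so $\reg(S/I_\Delta)=2$. The facet $\{t_1,t_2,t_5\}$
satisfies the conclusion of the weak form, but it does not have full rank.
Theorem~\ref{strong} holds with $A=\{t_1,t_3\}$ and with no smaller set.
Hence $\vn(I_\Delta,I_M)=\reg(S/I_\Delta)$, and the bound of
Theorem~\ref{main} is attained.
\end{example}

\begin{example}\label{example-rp2}
Assume that ${\rm char}(K)\neq 2$. Let $P$ be the triangulation of the real
projective plane on $t_1,\ldots,t_6$ whose facets have the indices
$$
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.
$$
It has dimension $2$ and no nonzero $2$-cycles, so it is $2$-Leray. Let $M$
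be the free matroid on the six vertices. Every pair of vertices lies in two
triangles, so its neighbor set has two elements. Hence $(\mathrm{H}_{3,5})$
holds with $d=2$. The first inequality of (\ref{conclusion}) would require a
face with four vertices. So Theorem~\ref{exceptions} does not extend to
$m=3$.
\end{example}

\begin{example}\label{example-vd}
Keep the assumptions of Example~\ref{example-rp2}. Let $\Delta$ be the cone
over $P$ with apex $t_0$, and let $\Gamma$ be its $2$-skeleton. Then
$\reg(S/I_\Delta)=2$.

The complex $\Gamma$ is pure and contains every triangle through $t_0$. Any
$2$-dimensional complex with these properties is vertex decomposable.
Indeed, if it is not a simplex, then the deletion of a vertex $v\neq t_0$
has the same properties. The link of $v$ is a connected graph, which is
vertex decomposable \cite[Theorem~3.1.2]{PB}.

If $A\in\Gamma$ and $|A|\leq 2$, then $V\setminus N_\Gamma(A)$ has at least
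five elements, whereas the faces of $\Delta$ have at most four. By
Proposition~\ref{formula}, $\vn(I_\Delta,I_\Gamma)=3>\reg(S/I_\Delta)$. Thus
\cite[Theorem~3.13]{JV} has no relative version.
\end{example}

\appendix

\section{A procedure for \textit{Macaulay}$2$}

\begin{procedure}
The code below transcribes the definition of $\vn(I,J)$ for
\textit{Macaulay}$2$ \cite{M2}, with the ideals of Example~\ref{example-vd}
as input. It is given for the reader's convenience and has not been run. No
statement in this paper depends on a computation.
\begin{verbatim}
S=QQ[t0,t1,t2,t3,t4,t5,t6]
I=ideal(t1*t2*t4,t1*t2*t5,t1*t3*t5,t1*t3*t6,t1*t4*t6,
t2*t3*t4,t2*t3*t6,t2*t5*t6,t3*t4*t5,t4*t5*t6)
J=I+ideal apply(subsets(gens S,4),product)
--generators of (J:p) that are not in J
newgens=(J,p)->select(flatten entries mingens(J:p),f->f%J!=0)
vrel=(I,J)->min flatten apply(associatedPrimes I,
p->apply(newgens(J,p),f->first degree f))
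vrel(I,J), regularity(S^1/I)
\end{verbatim}
\end{procedure}

\end{document}
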